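\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
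\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\Sp}{{\mathrm{Sp}}}

\title{The Severi problem for toric varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider curves of genus $g$ on a toric variety of dimension $r$ that have prescribed contact with the boundary at $n$ points. For large and sufficiently general contact orders in a dense open set of directions, we classify the irreducible components of the space of such curves, away from a fixed proper subvariety of $\CM_{g,n}$. The result holds in every dimension and every genus $g\ge2$, and covers nearly the whole range in which the expected dimension is positive. On threefolds, seven contact points suffice whatever the genus. The proof uses the equidistribution of points of small height to reduce irreducibility to a local statement, which is then deduced from the case of genus one.
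\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset\QQ^r$ be a lattice of rank $r$, $M$ its dual, and $\TT$ the complex torus with character lattice $M$. Let $\bv=(v_1,\dots,v_n)$ be vectors of $N$ that span $\QQ^r$ and add up to zero. We call $(\bv,N)$ a \emph{contact datum}. The associated \emph{Severi variety} is the moduli stack of smooth pointed curves $(C;\bp)$ of genus $g$ equipped with a map $f\colon C\setminus\bp\to\TT$ such that ${\rm div}f^*(x^m)=\sum_i\langle m,v_i\rangle p_i$ for all $m\in M$. If $v_i$ is $a_i$ times the primitive generator of a ray in the fan of a toric variety, then $f$ meets the corresponding boundary divisor at $p_i$ with multiplicity $a_i$. When $r=2$ and the $v_i$ are primitive, the maps that are birational onto their images parametrize a dense subset of the classical Severi variety of a lattice polygon.

The Severi variety is a $\TT$-torsor over the \emph{higher double ramification locus}
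\[
\CZ_g(\bv,N):=\Big\{(C;\bp)\in\CM_{g,n}\;\Big|\;\CO_C\big(\textstyle\sum_i\langle m,v_i\rangle p_i\big)\simeq\CO_C\text{ for all }m\in M\Big\},
\]
so the two have the same irreducible components. Every component of $\CZ_g(\bv,N)$ has dimension at least
\[
D:=3g-3+n-rg .
\]

To state our result we need some terminology. For $I\subseteq\{1,\dots,n\}$, let $N_I$ be the group generated by the $v_i$ with $i\in I$, and let $N_0$ be the lattice generated by all the $v_i$. A tuple of vectors in $\QQ^r$ with sum zero is called \emph{$h$-admissible} if it spans $\QQ^r$ and, in case $h\ge2$, every subspace of codimension $c>0$ misses at least $ch-(3h-3)$ of its members. The inequality says that the expected dimension in genus $h$ is non-negative for every quotient torus. Given $g\ge 2$ and a tuple $\bw=(w_1,\dots,w_n)$ with sum zero, we call $I$ \emph{detachable} if the $w_i$ with $i\in I$ span $\QQ^r$, and replacing them by their sum yields a $(g-1)$-admissible tuple.

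\begin{Mtheorem}
Let $g\ge2$ and $K\ge1$ be integers, and $\bw\in(\QQ^r)^n$ a tuple with sum zero. Let $\mathcal I$ be a collection of detachable sets that cover $\{1,\dots,n\}$. Then there exist $\epsilon>0$ and a proper closed substack $\CE\subsetneq\CM_{g,n}$ with the following property. Let $(\bv,N)$ be any contact datum such that
\begin{enumerate}
\item $|\bv-\bw|<\epsilon$,
\item for each $I\in\mathcal I$, the group $N_I$ has a basis of $r$ vectors shorter than $\epsilon$, and
\item $[N:N_0]\le K$.
\end{enumerate}
Then the irreducible components of $\CZ_g(\bv,N)$ not contained in $\CE$ are in natural bijection with the orbits of $\Sp_{2g}(\ZZ)$ on $(N/N_0)^{2g}$. Each of them is generically smooth of dimension $D$.
\end{Mtheorem}

If $N/N_0$ is cyclic, the orbits correspond to the lattices between $N_0$ and $N$. Condition (1) fixes the approximate direction of $\bv$. Condition (2) forces the contact orders to be large, and is a genericity condition; see Lemma~\ref{lem:lattice}. For $K=1$ we obtain the following.

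\begin{corollary}\label{cor:main}
Let $g\ge2$, and let $\Sigma$ be one of the following cones:
\begin{enumerate}
\item[(a)] the space of all $\bv\in(\RR^r)^n$ with sum zero, where $n\ge2r+1$ and $D\ge3$;
\item[(b)] the set of tuples $(a_1u_1,\dots,a_nu_n)$ with sum zero and all $a_i>0$, where $r=3$ and $u_1,\dots,u_n$ are the primitive ray generators of a complete toric threefold, each listed at least twice.
\end{enumerate}
Then every non-empty open subcone of $\Sigma$ contains a non-empty open subcone $\Sigma'$ with the following property. There are a polynomial $P$ that does not vanish identically on $\Sigma$, and a proper closed substack $\CE\subsetneq\CM_{g,n}$, such that $\CZ_g(\bv,\ZZ^r)$ has exactly one irreducible component not contained in $\CE$ whenever $\bv\in\Sigma'$ generates $\ZZ^r$ and $P(\bv)\ne0$.
\end{corollary}

For $r=3$, the assumptions of (a) reduce to $n\ge7$, with no restriction on the genus. Case (b) includes curves of any genus $g\ge2$ in $\PP^3$ that meet each coordinate plane at two points. The bound $D\ge3$ is close to the best possible, since for $D=0$ the components of the expected dimension are isolated points.

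The exceptional locus cannot be dropped from the Main Theorem; see Remark~\ref{rem:exc}. We stress that the theorem is asymptotic, and that $\epsilon$ and $\CE$ are not effective. It does not decide the question for a contact datum given in advance.

On surfaces, the irreducibility of Severi varieties in every genus was proved by Harris for the plane \cite{Har86}, by Tyomkin for Hirzebruch surfaces \cite{Tyo07}, and by Christ, He, and Tyomkin for a class of $h$-transverse polygons in any characteristic \cite{CHT23,CHT25}. Lang and Tyomkin \cite{LT23} showed that intermediate lattices distinguish components, and expected the resulting lower bound to be sharp for sufficiently ample polarizations. Barash and Tyomkin \cite{BT25} proved that it is sharp in genus one for every polygon. For $r=2$ and primitive $v_i$, the Main Theorem gives the predicted description in every genus, for the components outside $\CE$. When $N/N_0$ is not cyclic, the orbit also records a Weil pairing, an invariant studied by Blomme, Carocci, and Urundolil Kumaran \cite{BCU26}. For higher-rank loci in genus one, see also \cite{BN25}.

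In dimension $r\ge3$, curves on toric varieties can be obstructed, and the degeneration arguments used on surfaces are not available. The irreducibility results for general toric varieties known to us, such as those of Halic \cite{Hal01} and Bourqui \cite{Bou16}, treat one curve at a time and need the degree to be large compared to the genus. A component of dimension $D$ can dominate $\CM_g$ only if $n\ge rg$. The Main Theorem reaches far below this bound, to families consisting of very special curves.

Our approach is as follows. When the contact orders are large, $\CZ_g(\bv,N)$ looks locally like a fine stack of sheets, each close to a leaf of the Betti foliation defined by $\bw$. We prove a local-to-global principle: if boundedly many components meet one small open set, then every non-exceptional component meets it. The reason is arithmetic. Tuples of suitable points on a single component have small height, so their Galois orbits equidistribute. It remains to connect the sheets in one open set. Near a curve with an elliptic tail, the genus-one analysis of \cite{BT25} connects sheets that differ by a homology class of the tail. A second use of equidistribution carries these moves along the leaves to a common open set, where they generate all the moves we need.

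The arithmetic input consists of the height inequality of Dimitrov, Gao, and Habegger \cite{DGH21} and the equidistribution theorem of K\"uhne \cite{Kuh21} and Yuan--Zhang \cite{YZ21}. Applying equidistribution on powers of a variety goes back to Ullmo \cite{Ull98} and Zhang \cite{Zha98}. DeMarco and Mavraki \cite{DM24} apply it to varying linear combinations of sections. Connecting leaves through curves of compact type is an idea of Calsamiglia, Deroin, and Francaviglia \cite{CDF23}, who use it for isoperiodic foliations. The Main Theorem may be viewed as an analogue of the toric Bertini theorem \cite{FMZ18}, with a varying Jacobian in place of a fixed torus.

\section{Preliminaries}

\subsection*{Conventions and notation}
We work over $\CC$ and view $\Qbar$ as a subfield of it. All the loci in the Main Theorem are defined over $\Qbar$, so it holds over any algebraically closed field of characteristic zero. The words ``open'' and ``dense'' refer to the classical topology unless we say otherwise. A sequence of points or subvarieties of an irreducible variety over $\Qbar$ is \emph{generic} if every proper Zariski closed subset defined over $\Qbar$ contains only finitely many of its terms. Note that there are only countably many such subsets. For a number field $F$, we denote by $\Pr_F$ the Haar probability measure on ${\rm Gal}(\Qbar/F)$.

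\subsection{Betti maps}\label{sec:betti}
We refer to \cite{ACZ20} and \cite[\S2]{DGH21} for the following facts. Let $\CA\to Y$ be a principally polarized abelian scheme over a smooth connected variety, and $\widetilde Y$ the universal cover of $Y$. Over $\widetilde Y$, every fiber of $\CA$ is identified with $\Lambda_\RR/\Lambda$, where $\Lambda$ is its first homology group. A section $s$ therefore lifts to a real-analytic map $\beta_s\colon\widetilde Y\to\Lambda_\RR$, called its \emph{Betti map}. The fibers of $\beta_s$ are complex analytic. At a point where $s$ vanishes, $\beta_s$ is a submersion if and only if $s$ is transverse to the zero section. This is a Zariski open condition on the zero locus of $s$, and the zero locus is smooth wherever it holds.

The polarization is a constant two-form on $\Lambda_\RR$. Its pullback under $\beta_s$ descends to a semipositive $(1,1)$-form $\omega_s$ on $Y$, which is positive exactly where $\beta_s$ is an immersion. The section $s$ is \emph{non-degenerate} if $\beta_s$ is an immersion at some point. It is then an immersion on a dense open set.

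\subsection{Points of small height}
Suppose that $Y$ is quasi-projective, and that $Y$, $\CA$, and $s$ are defined over a number field $F$. Let $h\ge0$ be the Weil height given by a projective embedding of $Y$, and $\hat h$ the fiberwise N\'eron--Tate height.

\begin{theorem}\label{thm:heights}
There exist $c>0$ and a Zariski open dense subset $Y'\subseteq Y$ such that the following hold.
\begin{enumerate}
\item $\hat h(s(y))\le c\,(h(y)+1)$ for all $y\in Y'(\Qbar)$.
\item If $s$ is non-degenerate, then $h(y)\le c\,(\hat h(s(y))+1)$ for all $y\in Y'(\Qbar)$.
\item If $s$ is non-degenerate, then $\omega_s^{\dim Y}$ is a positive multiple of a probability measure $\mu_s$. For every generic sequence $y_j\in Y(\Qbar)$ with $\hat h(s(y_j))\to0$, the Galois orbits of the $y_j$ equidistribute with respect to $\mu_s$. In particular, for every open $U\subseteq Y(\CC)$,
\[
\liminf_j\ {\Pr}_F\{\tau\mid\tau y_j\in U\}\ge\mu_s(U).
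\]
\end{enumerate}
\end{theorem}

Assertion (1) is due to Silverman and Tate \cite{Sil83}; see also \cite[Appendix~A]{DGH21}. Assertion (2) is \cite[Theorem~1.6]{DGH21}. Assertion (3) is due to K\"uhne \cite{Kuh21}, and we use the form given in \cite[Theorem~6.2.3]{YZ21}. The last two are applied to the subvariety $s(Y)\subset\CA$.

The measure $\mu_s$ is positive on every non-empty open set. For $k\ge1$, the section $s\times\dots\times s$ of $\CA^k\to Y^k$ is again non-degenerate, and its measure is the product $\mu_s^k$.

\subsection{The mixed Ax--Schanuel theorem}
Let $\mathbb A_h$ be the moduli space of principally polarized abelian varieties of dimension $h$ with a level structure of level at least three. Let $\mathfrak A$ be the $r$-th fiber power of the universal abelian variety, and $u\colon\CC^{h\times r}\times\mathbb H_h\to\mathfrak A$ its uniformization, where $\mathbb H_h$ is the Siegel space.

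\begin{theorem}[Gao \cite{Gao20a}]\label{thm:AS}
Let $L$ be an irreducible complex analytic germ in $\CC^{h\times r}\times\mathbb H_h$ that is contained in an algebraic subset of dimension $d$. Let $\overline L$ be the Zariski closure of $u(L)$, and $W$ the smallest weakly special subvariety of $\mathfrak A$ containing it. Then
\[
d+\dim\overline L\ge\dim L+\dim W.
\]
\end{theorem}

We need three standard properties of weakly special subvarieties; see \cite{Gao20b}. The image of $W$ in $\mathbb A_h$ is weakly special. A weakly special subvariety of $\mathbb A_h$ through a Hodge generic point is either that point or all of $\mathbb A_h$. Finally, if $W\ne\mathfrak A$ dominates $\mathbb A_h$, then a non-trivial integral combination of the $r$ coordinates of $\mathfrak A$ vanishes on $W$.

\subsection{Lattices}

\begin{lemma}\label{lem:lattice}
Given a finite set $I$ and $R,\epsilon>0$, there is a finite set $S\subset\ZZ^I\setminus\{0\}$ with the following property. Suppose that the vectors $v_i$, $i\in I$, span $\QQ^r$ and have length at most $R$. If no element of $S$ has the form $(\xi(v_i))_{i\in I}$ for a linear form $\xi$, then $N_I$ has a basis of vectors shorter than $\epsilon$.
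\end{lemma}

\begin{proof}
Suppose that there is no such basis. By Mahler's transference theorem \cite[Chapter~VIII]{Cas59}, the dual lattice contains a vector $\xi\ne0$ of length at most $c_r/\epsilon$, where $c_r$ depends only on $r$. Then $(\xi(v_i))_{i\in I}$ is a non-zero integral vector with entries bounded by $c_rR/\epsilon$.
\end{proof}

\section{The proof of the main result}

Throughout this section, $g$, $K$, $\bw$, and $\mathcal I$ are as in the Main Theorem. After rescaling $\QQ^r$, we may assume that $w_i\in\ZZ^r$ for all $i$. We denote by $\CW$ the space of tuples in $(\RR^r)^n$ with sum zero.

\subsection{The Betti foliation}\label{sec:setup}
Fix a multiple $\ell\ge3$ of $K!$. Let $B=B_\ell$ be the moduli space of stable $n$-pointed curves of genus $g$ and of compact type, with a symplectic level-$\ell$ structure on the Jacobian. It is a smooth connected quasi-projective variety defined over a number field, and a finite \'etale Galois cover of the stack $\CM^{\rm ct}_{g,n}$. Its universal cover $\tB$ does not depend on $\ell$.

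Let $\CJ\to B$ be the relative Jacobian, and $H\simeq\ZZ^{2g}$ the first homology group of its fibers over $\tB$. The classes of $p_i-p_n$ extend to sections $s_i$ of $\CJ$. On a reducible curve, the coordinate of $s_i$ in the Jacobian of a component is obtained by replacing $p_i$ and $p_n$ by the nearest points of that component. Let $\beta_i\colon\tB\to H_\RR$ be the Betti map of $s_i$, and set
\[
\beta_\bv:=\sum_i\beta_i\otimes v_i\colon\tB\to H\otimes\RR^r\qquad(\bv\in\CW).
\]
For a contact datum $(\bv,N)$, this is the Betti map of the section $\sigma_\bv:=\sum_is_i\otimes v_i$ of $\CJ\otimes N$. Let $Z(\bv,N)\subset B$ be the zero locus of $\sigma_\bv$. Over $\CM_{g,n}$ it is the preimage of $\CZ_g(\bv,N)$. Its components have dimension at least $D$, and its preimage in $\tB$ is $\beta_\bv^{-1}(H\otimes N)$.

A deck transformation $\psi$ of $\tB$ over $\CM_{g,n}^{\rm ct}$ satisfies
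\begin{equation}\label{eq:deck}
\beta_i\circ\psi=A_\psi\beta_i+h_i,\qquad A_\psi\in\Sp(H),\quad h_i\in H.
\end{equation}
Every element of $\Sp(H)$ occurs, and $\psi$ is a deck transformation over $B$ if and only if $A_\psi\equiv1\bmod\ell$. If $[N:N_0]\le K$, then $\ell N\subseteq N_0$. Hence $\beta_\bv$ induces a locally constant, $\Sp(H)$-equivariant function
\begin{equation}\label{eq:theta}
\theta\colon Z(\bv,N)\to H\otimes(N/N_0).
\end{equation}

We call a point of $\tB$, or of $B$, \emph{regular} if $\beta_\bw$ is a submersion there. A \emph{leaf} is a connected component of a fiber of the restriction of $\beta_\bw$ to the regular locus of $\tB$.

The next lemma will be used in genera $g$ and $g-1$. Its proof follows Gao's computation of the rank of Betti maps \cite{Gao20b}.

\begin{lemma}\label{lem:rank}
Let $\bu\in(\ZZ^r)^k$ be an $h$-admissible tuple, and $\beta_\bu$ the corresponding Betti map for smooth $k$-pointed curves of genus $h$. Then $\beta_\bu$ is a submersion on a dense open set. Suppose further that $h\ge2$ and that all the inequalities in the definition of admissibility are strict. Then, for a dense set of points, the germ of the fiber of $\beta_\bu$ is Zariski dense in the moduli space.
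\end{lemma}

\begin{proof}
If $h=1$, then $\beta_\bu$ is a submersion already when the curve is fixed, because $\bu$ spans $\QQ^r$. Let $h\ge2$. The section $\sigma_\bu$ gives a morphism $f$ from the moduli space, with level structure, to $\mathfrak A$. Let $X$ be the closure of its image.

We first show that $\dim X\ge rh$, with strict inequality under the additional assumption. By the matroid union theorem \cite[Chapter~42]{Sch03}, there are $h$ disjoint linearly independent subfamilies of $\bu$ of total size
\[
\nu=\min_{U\subseteq\QQ^r}\big(h\dim U+|\{i\mid u_i\notin U\}|\big).
\]
On a curve $C$, choose points $P_1,\dots,P_h$ whose canonical images are linearly independent, and place the marked points of the $j$-th subfamily at $P_j$. There, the differential of the map $C^k\to{\rm Jac}(C)^r$ defined by $\bu$ has rank at least $\nu$. By the Torelli theorem, $\dim X\ge3h-3+\nu$, and the claim follows from admissibility.

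By Baire's theorem, the points $b$ with all of the following properties are dense:
\begin{itemize}
\item $f$ is a submersion onto the smooth locus of $X$ near $b$;
\item the rank $2\rho$ of $d\beta_\bu$ is maximal at $b$;
\item the Jacobian at $b$ is Hodge generic;
\item the $r$ coordinates of $f(b)$ are linearly independent over $\ZZ$.
\end{itemize}
For the last property we use that $\bu$ spans $\QQ^r$. Near $b$, the Betti map factors through $X$. Its fiber through $f(b)$ lifts to a smooth germ $L\subset\CC^{h\times r}\times\mathbb H_h$ of dimension $\dim X-\rho$, where $\rho\le rh$. If $L$ is a point, then $\rho=\dim X=rh$, and the additional assumption does not hold.

Suppose that $\dim L>0$. The germ $L$ lies in an algebraic set $\{(z,\tau)\mid z=a+\tau a'\}$, with $a,a'$ constant real matrices, and this set projects isomorphically onto $\mathbb H_h$. So $L$ has non-constant image in $\mathbb A_h$. By the choice of $b$, the smallest weakly special subvariety containing $u(L)$ is $\mathfrak A$. Theorem~\ref{thm:AS} gives
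\[
\dim X\ge\dim\overline L\ge\dim L+rh=\dim X-\rho+rh .
\]
Hence $\rho=rh$ and $\overline L=X$. The germ at $b$ of the fiber of $\beta_\bu$ is the preimage of $u(L)$ under the submersion $f$, so it is Zariski dense as well.
\end{proof}

Both assertions of the lemma apply to $\bw$ in genus $g$. Indeed, let $I$ be detachable, and $U$ a subspace of codimension $c>0$. Then $U$ misses at least $c$ of the $w_i$ with $i\in I$. Of the remaining vectors, it misses at least $c(g-1)-(3g-6)-1$ if $g\ge3$, and at least $c$ if $g=2$. In both cases the total exceeds $cg-(3g-3)$. In particular, $D>0$.

To compare the fibers of $\beta_\bv$ with those of $\beta_\bw$, we use the map
\[
\Phi\colon\tB\times\CW\to(H\otimes\RR^r)\times\CW,\qquad\Phi(x,\bv)=(\beta_\bv(x),\bv).
\]
If $x$ is regular, then $\Phi$ is a submersion at $(x,\bw)$. So $(x,\bw)$ has a neighborhood on which $\Phi$ is, in suitable smooth coordinates, the projection of a product of two balls onto one of them. We call it a \emph{product neighborhood}.

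\subsection{A local-to-global principle}
The results of this subsection hold at any level $\ell\ge3$, and place no restriction on the lattices.

\begin{proposition}\label{prop:dense}
Let $(\bv_j,N_j)$ be contact data with $\bv_j\to\bw$, and let $Z_j$ be an irreducible component of $Z(\bv_j,N_j)$. Suppose that the sequence $Z_j$ is generic in $B$. Then, after passing to a subsequence, there is a number field $F$ over which $B$ and the $s_i$ are defined, such that for every non-empty open $U\subseteq B(\CC)$,
\[
{\Pr}_F\{\tau\mid\tau Z_j\cap U\neq\emptyset\}\longrightarrow1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a non-degenerate section.} Choose an affine Zariski open dense subset $B^\circ\subset B$ defined over $\Qbar$, and embed it in an affine space. Fix a regular point of $B^\circ$, and let $T$ be the tangent space to its leaf, a complex vector space of dimension $D$. After a general rational change of coordinates, any $D$ of the coordinates are linearly independent on $T$. Since $\dim Z_j\ge D$, some $D$ coordinates are algebraically independent on $Z_j$. Passing to a subsequence, we may assume that these are $x_1,\dots,x_D$ for all $j$.

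Let $E_0$ be an elliptic curve over $\QQ$ with its double cover $E_0\to\PP^1$. Shrink $B^\circ$ so that the pullback of $E_0^D\to(\PP^1)^D$ under $(x_1,\dots,x_D)$ is \'etale over $B^\circ$. Let $Y$ be a connected component of this pullback, and $\phi\colon Y\to E_0^D$ the projection. By the choice of coordinates, the section
\[
s:=(\sigma_\bw,\phi)\quad\text{of}\quad\CJ^r\times E_0^D\to Y
\]
is non-degenerate. Let $F$ be a number field over which all of these are defined. Choose a component $Y_j$ of the preimage of $Z_j$ in $Y$. The sequence $Y_j$ is generic, and $\phi|_{Y_j}$ is dominant. It is enough to prove the assertion for $Y_j\subset Y$.

\emph{Step 2: points of small height.} Let $Y'\subseteq Y$ be a Zariski open dense set on which Theorem~\ref{thm:heights}(1) holds for every $s_i$, and Theorem~\ref{thm:heights}(2) holds for $s$. Let $S_j$ be the set of algebraic points $y\in Y_j\cap Y'$ such that $\phi(y)$ is torsion. For large $j$, it is Zariski dense in $Y_j$.

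Fix $y\in S_j$. The function
\[
q(\bu):=\hat h\Big(\sum_is_i(y)\otimes u_i\Big),
\]
defined on integral tuples, extends to a positive semidefinite quadratic form on $\CW$. We have $q(\bw)=\hat h(s(y))$ and $q(\bv_j)=0$. Therefore,
\[
q(\bw)=q(\bw-\bv_j)\le c_1|\bw-\bv_j|^2\,(h(y)+1)\le c_2|\bw-\bv_j|^2\,(q(\bw)+1),
\]
with constants independent of $j$ and $y$. It follows that
\begin{equation}\label{eq:small}
\sup_{y\in S_j}\hat h(s(y))\longrightarrow0 .
\end{equation}
Since the sequence $Y_j$ is generic, we can choose a generic sequence of points $y_j\in S_j$. By Theorem~\ref{thm:heights}(3), every non-empty open subset of $Y(\CC)$ meets some conjugate of $Y_j$, for all large $j$.

\emph{Step 3: the sequence $Y_j^k$ is generic in $Y^k$ for every $k$.} Let $V$ be a finite-dimensional $F$-vector space of regular functions on the affine variety $Y$. We claim that the restriction map $V_\Qbar\to\Qbar[Y_j]$ is injective for large $j$.

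Suppose not. Then, along a subsequence, there are non-zero $f_j\in V_\Qbar$ vanishing on $Y_j$. By Lemma~\ref{lem:rank}, there is a regular point $b\in Y(\CC)$ at which the germ of the leaf is Zariski dense. By Step~2, there are Galois automorphisms $\tau_j$ and points $b_j\in\tau_jY_j$ with $b_j\to b$. Work in a product neighborhood of $(b,\bw)$, and let $L_j$ and $L$ be the fibers of $\Phi$ through $(b_j,\bv_j)$ and $(b,\bw)$. They are connected complex submanifolds of $Y$ of dimension $D$, and every point of $L$ is a limit of points of the $L_j$.

The map $\beta_{\bv_j}$ is locally constant on $\tau_jY_j$, and $\dim Y_j\ge D$. So $\tau_jY_j$ contains a non-empty open subset of $L_j$, and $\tau_jf_j$ vanishes on $L_j$. Rescale these functions to have norm one in $V_\CC$, and pass to a convergent subsequence. The limit is a non-zero regular function that vanishes on $L$. This contradicts the choice of $b$ and proves the claim.

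Every regular function on $Y^k$ defined over $\Qbar$ lies in $V_\Qbar^{\otimes k}$ for some $V$. By the claim, $V_\Qbar^{\otimes k}\to\Qbar[Y_j^k]$ is injective for large $j$. Thus the sequence $Y_j^k$ is generic.

\emph{Step 4: conclusion.} Fix $k$. Since $S_j^k$ is Zariski dense in $Y_j^k$, we can choose $z_j\in S_j^k$ that form a generic sequence in $Y^k$. Their heights tend to zero by \eqref{eq:small}. Let $U\subseteq Y(\CC)$ be open and non-empty. If one of the $k$ coordinates of $\tau z_j$ lies in $U$, then $\tau Y_j$ meets $U$. Theorem~\ref{thm:heights}(3), applied on $Y^k$, gives
\[
\liminf_j\ {\Pr}_F\{\tau\mid\tau Y_j\cap U\ne\emptyset\}\ge1-(1-\mu_s(U))^k .
\]
Since $\mu_s(U)>0$ and $k$ is arbitrary, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:two}
For any non-empty open sets $U,U'\subseteq B(\CC)$, there are an integer $m\ge1$ and an irreducible component of $Z(\bw,\frac1m\ZZ^r)$ that meets both of them.
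\end{corollary}

\begin{proof}
The union of the loci $Z(\bw,\frac1m\ZZ^r)$ is the set where $\beta_\bw$ takes rational values. It is dense, because the regular locus is. So the components of these loci include a generic sequence. By Proposition~\ref{prop:dense}, some conjugate of one of its terms meets both $U$ and $U'$. This conjugate is a component of the same locus.
\end{proof}

\begin{corollary}\label{cor:principle}
In the setting of Proposition~\ref{prop:dense}, let $U\subseteq B(\CC)$ be a non-empty open set. Suppose that the number of components of $Z(\bv_j,N_j)$ that meet $U$ is bounded. Then $Z_j$ meets $U$ for infinitely many $j$.
\end{corollary}

\begin{proof}
Let $t$ be a bound. The conjugates of $Z_j$ are components of $Z(\bv_j,N_j)$, and each of them occurs with the same probability. If one of them misses $U$, then the proportion of those that meet $U$ is at most $t/(t+1)$. By Proposition~\ref{prop:dense}, the proportion exceeds this number for infinitely many $j$.
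\end{proof}

\subsection{Elliptic tails}
Let $x\in\tB$ be regular, and choose a product neighborhood of $(x,\bw)$. Let $(\bv,N)$ be a contact datum and $a\in H\otimes N$, with $(a,\bv)$ close to $(\beta_\bw(x),\bw)$. The fiber of $\Phi$ over $(a,\bv)$ in the product neighborhood is connected, and maps to the smooth locus of $Z(\bv,N)$. So it lies on a unique irreducible component of $Z(\bv,N)$, which we denote by $Z_x(a)$. Two product neighborhoods give the same component once $(a,\bv)$ is close enough to $(\beta_\bw(x),\bw)$.

\begin{definition}\label{def:move}
Let $I\in\mathcal I$. A class $\gamma\in H$ is an \emph{$I$-move at $x$} if there is $\delta>0$ with the following property. For every contact datum $(\bv,N)$ with $|\bv-\bw|<\delta$, and all $a,a'\in H\otimes N$ within distance $\delta$ of $\beta_\bw(x)$,
\[
a'-a\in\gamma\otimes N_I\quad\Longrightarrow\quad Z_x(a)=Z_x(a').
\]
We denote by $H_I(x)\subseteq H$ the subgroup generated by the $I$-moves at $x$.
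\end{definition}

If $(x',\bw)$ lies in a product neighborhood of $(x,\bw)$, then $Z_{x'}(a)=Z_x(a)$ for all $(a,\bv)$ close enough to $(\beta_\bw(x'),\bw)$. This has two consequences. First, a move at $x$ is a move at all nearby points. Second, the set of moves is locally constant along a leaf, and hence constant on it. Since $H_I(x)$ is finitely generated, we conclude that
\begin{equation}\label{eq:semi}
H_I\text{ is constant on leaves,}\quad\text{and}\quad H_I(x')\supseteq H_I(x)\text{ for all $x'$ near $x$.}
\end{equation}

Consider the curves $E\cup C'$, where $E$ and $C'$ are smooth of genera $1$ and $g-1$, they meet at one point $o$, and $E$ carries exactly the $p_i$ with $i\in I$. Let $y\in\tB$ represent such a curve. Then $H=H_y\oplus H_y'$, where $H_y=H_1(E,\ZZ)$ and $H_y'=H_1(C',\ZZ)$.

Let $T_y$ be the germ at $y$ of the locus of such curves with $(E,o)$ fixed. It is a product $T_1\times T_2$. The factor $T_1$ has coordinates $q_i\in H_y\otimes\RR$, $i\in I$, lifting the points $p_i\in(E,o)$. The factor $T_2$ parametrizes the curve $C'$ marked by $o$ and the remaining points. Up to an additive constant depending linearly on $\bv$,
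\begin{equation}\label{eq:product}
\beta_\bv|_{T_y}=\Big(\sum_{i\in I}q_i\otimes v_i,\ \beta_{\bv'}\Big),
\end{equation}
where $\bv'$ is obtained from $\bv$ by replacing the $v_i$ with $i\in I$ by their sum.

We call $y$ an \emph{$I$-tail} if $\beta_\bw|_{T_y}$ is a submersion at $y$. Since $I$ is detachable, $I$-tails exist by \eqref{eq:product} and Lemma~\ref{lem:rank}. They are regular points. By \eqref{eq:deck}, a deck transformation $\psi$ takes $I$-tails to $I$-tails, and $H_{\psi y}=A_\psi H_y$.

\begin{lemma}\label{lem:tail}
If $y$ is an $I$-tail, then $H_y\subseteq H_I(y)$.
\end{lemma}

\begin{proof}
Let $\bv$ be close to $\bw$, and let $a,a'\in H\otimes N$ be close to $\beta_\bw(y)$, with
\[
a'-a=\sum_{i\in I}\gamma_i\otimes v_i,\qquad\gamma_i\in H_y .
\]
Both coordinates of \eqref{eq:product} are submersions, and $a$ and $a'$ have the same second coordinate. So there are points $(q,t)$ and $(q',t)$ of $T_1\times T_2$, close to $y$ and with the same $t$, at which $\beta_\bv$ takes the values $a$ and $a'$. They lie on $Z_y(a)$ and $Z_y(a')$, and
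\[
\sum_{i\in I}(q_i'-q_i-\gamma_i)\otimes v_i=0 .
\]
Thus the images of $q$ and $q'$ in $E^I$ lie in the same coset $Q$ of the identity component of the kernel of
\[
E^I\to E\otimes N,\qquad(p_i)\mapsto\sum_{i\in I}p_i\otimes v_i ;
\]
compare \cite[Lemma~3.1]{BT25}.

Let $Q^\circ\subset Q$ be the locus where the $p_i$ are distinct from each other and from $o$. It is Zariski open in $Q$, and hence connected. Keep $E$, the pointed curve $C'$ given by $t$, and the level structure fixed, and let the points $p_i$, $i\in I$, range over $Q^\circ$. This gives a map $Q^\circ\to Z(\bv,N)$. By \eqref{eq:product}, $\beta_\bv$ is a submersion along its image, so the image lies in the smooth locus of $Z(\bv,N)$. Therefore $Z_y(a)=Z_y(a')$.
\end{proof}

\begin{proposition}\label{prop:moves}
For each $I\in\mathcal I$, the set of regular points $x$ with $H_I(x)=H$ is open and dense in $\tB$.
\end{proposition}

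\begin{proof}
Openness follows from \eqref{eq:semi}. Let $O\subset\tB$ be a non-empty open set of regular points. Since $H$ is Noetherian, we can choose $x\in O$ for which $H_I(x)$ is maximal under inclusion. By \eqref{eq:semi}, we may shrink $O$ around $x$ so that $H_I$ is constant on it. Suppose that $H_I(x)\ne H$. Then there are a prime $p$ and a surjection $\lambda\colon H\to\ZZ/p\ZZ$ that vanishes on $H_I(x)$.

The group $\Sp(H)$ acts transitively on primitive vectors, so there is an $I$-tail $y$ with $\lambda(H_y)\ne0$. Since $\beta_\bw|_{T_y}$ is a submersion, $y$ has a neighborhood $O'$ consisting of regular points, such that every leaf meeting $O'$ contains an $I$-tail $y'$ with $H_{y'}=H_y$.

Apply Corollary~\ref{cor:two} at level $p\ell$ to the images of $O$ and $O'$ in $B_{p\ell}$. It gives a component $Z$ of some $Z(\bw,\frac1m\ZZ^r)\subset B_{p\ell}$ that meets both images. The regular points of $Z$ form a Zariski open subset of $Z$ by \S\ref{sec:betti}, and so they form a connected manifold. Join the two images by a path in this manifold, and lift the path to $\tB$ starting at a point of $O$. The lift stays in one leaf. It ends in $\psi O'$, for a deck transformation $\psi$ with $A_\psi\equiv1\bmod p$.

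So this leaf contains an $I$-tail $\psi y'$ with $H_{\psi y'}=A_\psi H_y$. By Lemma~\ref{lem:tail} and \eqref{eq:semi}, we have $A_\psi H_y\subseteq H_I(x)$. But $\lambda(A_\psi H_y)=\lambda(H_y)\neq0$, which is a contradiction.
\end{proof}

\subsection{The proof of the Main Theorem}
Call a contact datum \emph{$\epsilon$-good} if it satisfies conditions (1)--(3) of the Main Theorem.

\emph{Step 1: the components that meet one open set.} By Proposition~\ref{prop:moves}, there is a regular point $x$ with $H_I(x)=H$ for all $I\in\mathcal I$. For each $I$, fix a finite set $\Gamma_I$ of $I$-moves at $x$ that generates $H$. Let $\delta$ be as in Definition~\ref{def:move} for all of these moves, and let $\Omega$ be the ball of radius $\delta/2$ around $\beta_\bw(x)$.

Let $(\bv,N)$ be $\epsilon$-good. List as $e_1,\dots,e_k$ the vectors $\gamma\otimes u$, where $I\in\mathcal I$, $\gamma\in\Gamma_I$, and $u$ runs over a basis of $N_I$ as in (2). They generate $H\otimes N_0$, because $\mathcal I$ covers $\{1,\dots,n\}$. Moreover, $\sum_\nu|e_\nu|\le c\,\epsilon$, with $c$ independent of the contact datum. We take $\epsilon<\delta$ so small that $c\,\epsilon<\delta/2$.

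Let $a,a'\in\Omega\cap(H\otimes N)$ be congruent modulo $H\otimes N_0$, and write $a'-a=\sum_\nu m_\nu e_\nu$. As $t$ runs from $0$ to $1$, the points $a+\sum_\nu\lfloor tm_\nu\rfloor e_\nu$ form a chain from $a$ to $a'$. Perform simultaneous jumps one at a time, so that each step is some $\pm e_\nu$. The chain stays within $\sum_\nu|e_\nu|$ of the segment $[a,a']$, and hence within $\delta$ of $\beta_\bw(x)$. By the definition of a move, $Z_x(a)=Z_x(a')$.

Now choose a neighborhood $O$ of $x$, and decrease $\epsilon$, so that whenever $|\bv-\bw|<\epsilon$ the set $O\times\{\bv\}$ lies in the product neighborhood and $\beta_\bv(O)\subset\Omega$. Let $U$ be the image of $O$ in $B$. We have shown that, for $\epsilon$-good data, a component of $Z(\bv,N)$ that meets $U$ is determined by its invariant $\theta$ from \eqref{eq:theta}. In particular, there are at most $K^{2g}$ such components.

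\emph{Step 2: the remaining components.} We claim that, after decreasing $\epsilon$, there is a proper Zariski closed subset $R\subsetneq B$ that contains every component of $Z(\bv,N)$ disjoint from $U$, for every $\epsilon$-good datum.

Choose proper closed subsets $R_1\subseteq R_2\subseteq\cdots$ of $B$, such that every proper closed subset defined over $\Qbar$ lies in one of them. If the claim fails, then for each $j$ there are an $(\epsilon/j)$-good datum $(\bv_j,N_j)$ and a component $Z_j$ of $Z(\bv_j,N_j)$ that is disjoint from $U$ and not contained in $R_j$. The sequence $Z_j$ is generic, and $\bv_j\to\bw$. In view of Step~1, this contradicts Corollary~\ref{cor:principle}.

\emph{Step 3: existence.} Enlarge $R$ so that it contains the locus of singular curves and is invariant under the Galois group of $B\to\CM^{\rm ct}_{g,n}$. Choose $x'\in O$ that does not lie over $R$. Since $\Phi$ is a submersion at $(x',\bw)$, there is a ball $\Omega'$ such that, for all $\bv$ close to $\bw$, every value in $\Omega'$ is attained by $\beta_\bv$ at a point of $O$ not lying over $R$. By condition (2), every coset of $H\otimes N_0$ meets $\Omega'$ once $\epsilon$ is small enough. So every element of $H\otimes(N/N_0)$ is the invariant of a component that is not contained in $R$.

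By Steps 1--3, $\theta$ is a bijection from the set of components of $Z(\bv,N)$ not contained in $R$ onto $H\otimes(N/N_0)\simeq(N/N_0)^{2g}$. Each of these components meets $U$, and hence is generically smooth of dimension $D$. Let $\CE$ be the image of $R$ in $\CM_{g,n}$. The components of $\CZ_g(\bv,N)$ not contained in $\CE$ correspond to the orbits of the Galois group of $B\to\CM^{\rm ct}_{g,n}$ on the components just described. Since $\theta$ is $\Sp(H)$-equivariant, the theorem follows. \qed

\begin{remark}\label{rem:exc}
Let $r=3$, $7\le n\le2g+1$, and $N=\frac12N_0$, so that $[N:N_0]=8$. All the integers $\langle m,v_i\rangle$ are then even. Therefore $\CZ_g(\bv,N)$ contains every hyperelliptic curve marked at $n$ Weierstrass points. These curves form a family of dimension $2g-1>n-3=D$. So components of excess dimension do occur in the setting of the Main Theorem.
\end{remark}

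\subsection{The proof of Corollary~\ref{cor:main}}
We choose a rational point $\bw$ in the given subcone, and a collection $\mathcal I$, as follows.

In case (a), take $\bw$ general, and let $\mathcal I$ consist of all subsets of size $r+1$. For $I\in\mathcal I$, replacing the $w_i$ with $i\in I$ by their sum gives $n-r\ge r+1$ vectors, any $r$ of which are independent. A subspace of codimension $c>0$ misses at least $n-2r+c$ of them. For $g\ge3$, admissibility follows from the inequalities
\[
n-2r+c\ge c(g-1)-(3g-6),\qquad1\le c\le r.
\]
The strongest of these is the one with $c=r$, and it reads $D\ge3$. So every $I\in\mathcal I$ is detachable. If $0\ne m\in\ZZ^I$ has the form $(\xi(v_i))_{i\in I}$, then the determinant with columns $(m_i,v_i)$, $i\in I$, vanishes. This determinant is a non-zero homogeneous polynomial on $\Sigma$.

In case (b), take any rational $\bw$, and let $\mathcal I$ consist of the sets that contain exactly one index for each ray. For $r=3$, any spanning tuple with sum zero is admissible in every genus. Both $I$ and its complement involve all the rays, so $I$ is detachable. Since the fan is complete, there is a relation $\sum_{i\in I}\lambda_iu_i=0$ with all $\lambda_i>0$. If $0\ne m\in\ZZ^I$ has the form $(\xi(a_iu_i))_{i\in I}$, then $\sum_{i\in I}\lambda_im_i/a_i=0$. The vectors $u_i$ with $i\notin I$ span $\QQ^3$, so the coordinates $a_i$, $i\in I$, are independent on $\Sigma$. Thus, after clearing denominators, we again obtain a non-trivial homogeneous equation on $\Sigma$.

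In both cases, apply the Main Theorem with $K=1$, and let $\Sigma'$ be the cone over a small neighborhood of $\bw$. If $\bv\in\Sigma'$ generates $\ZZ^r$, then $(t\bv,t\ZZ^r)$ satisfies (1) and (3) for a suitable rational $t>0$, and it defines the same locus as $(\bv,\ZZ^r)$. By Lemma~\ref{lem:lattice}, it also satisfies (2), unless $\bv$ solves one of finitely many of the equations above. We take $P$ to be the product of the corresponding polynomials. \qed

\end{document}
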